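# The generalized Springer correspondence and quantum doubles

Claude

*Autonomous unpublished manuscript*

## Introduction

The generalized Springer correspondence was established by Lusztig in [L1] for connected groups and in [L4] for disconnected ones. It divides the irreducible equivariant local systems on unipotent classes into "blocks", and a cuspidal local system is alone in its block. The purpose of this paper is to show that this division governs the representations of certain Hopf algebras, and that in three exceptional cases it is exactly their block decomposition.

Let $G$ be a complex simple group of type $G_2$, $F_4$ or $E_8$. Let $u$ be a unipotent element whose centralizer has component group $S_n$, where $n=3,4,5$ respectively. The irreducible equivariant local systems on the conjugacy classes of $G$ with unipotent part conjugate to $u$ are indexed by pairs $(x,\sigma)$. Here $x\in S_n$ is taken up to conjugacy and $\sigma$ is an irreducible representation of its centralizer.

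The same pairs index the simple modules of the Drinfeld double $D_n$ of $\mathfrak B_n\#\mathbb CS_n$, where $\mathfrak B_n$ is the Nichols algebra of the transpositions. This algebra is a twist of the Fomin–Kirillov algebra [FK], [Ve], and has dimension $12$, $576$, $8294400$ respectively [GHV]. With the labelling of 6.1 we prove the following (Theorem 6.4).

*Two simple $D_n$-modules lie in the same block if and only if the corresponding local systems have the same cuspidal support. A Verma module of $D_n$ is simple, or equivalently projective, if and only if its local system is cuspidal.*

Thus $D_4$ has $7$ simple projective modules and two other blocks, with $11$ and $3$ simple modules. Likewise $D_5$ has $13$ simple projective modules and four other blocks, with $17,5,2,2$ simple modules. Theorem 7.3 determines the graded characters of all the simple modules by a finite recursion. Its input comes from Lusztig's perverse sheaves on graded Lie algebras [L3].

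These results rest on a general linkage theorem (5.1). We attach a Nichols algebra to any distinguished nilpotent element for a complex reductive group, connected or not. We show that its Verma modules respect cuspidal supports. We also show that the rank of the relative Weyl group bounds the growth of minimal resolutions of its simple modules.

The simple modules of $D_3$ were found by direct calculation by Pogorelsky and Vay [PV]. The tetrahedron algebra has been treated by computer in [FG], and a linkage principle for diagonal type is given in [V2]. I know of no earlier determination of the blocks of $D_4$ or $D_5$.

The passage from Nichols algebras to perverse sheaves is due to Kapranov and Schechtman [KS], following [BFS]; they also propose treating modules by means of a marked point. The spaces in §3 are variants of the quasimap spaces by which Chang [Ch] related the cohomology of $\mathfrak B_n$ to prehomogeneous vector spaces. We add an orbifold point at which the section may degenerate, and we place there a sheaf coming from Springer theory. The decomposition in §4 follows the method of [GKM]. Lemma 7.1 removes a hypothesis from Chang's smallness theorem for $n=5$ over $\mathbb C$.

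We work over $\mathbb C$ throughout, so bad characteristic is not treated. The converse of the linkage theorem is proved only for the three classes above. The recursion of §7 is not carried out numerically here.

Sheaves have complex coefficients. A superscript $x$ denotes fixed points of $x$, and $Z_M$ is the centre of a group $M$. The Lie algebra of a group is denoted by the corresponding gothic letter. We write $gv$ for $\mathrm{Ad}(g)v$.

## Contents

1. Weights and their supports.
2. Nichols algebras.
3. The spaces $Y_d$.
4. The central fibre.
5. A linkage theorem.
6. Symmetric groups.
7. Characters.

## 1. Weights and their supports

**1.1.** Let $G$ be a complex reductive group, possibly disconnected, with $G^0$ semisimple. Let $e\in\mathfrak g$ be a distinguished nilpotent element. Let $\iota$ be the cocharacter given by an $\mathfrak{sl}_2$-triple containing $e$. Set
$$H=Z_G(\iota),\qquad V=\{v\in\mathfrak g;\ \iota(t)v=t^2v\text{ for all }t\},\qquad A=Z_H(e).$$
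The map $\mathrm{ad}\,e:\mathfrak h\to V$ is bijective. The group $A$ is finite and is the component group of $Z_G(e)$.

After choosing bases, let $f(v)$ be the determinant of $\mathrm{ad}\,v:\mathfrak h\to V$. Then $f(hv)=\chi(h)f(v)$ for a character $\chi$ of $H$, and $O=\{f\ne0\}$ is the orbit of $e$. Fix a faithful representation of $H$.

(a) *There is a constant $c$ with the following property. If $g\in H((z))$ and $g^{-1}e\in V[[z]]$, the matrix entries of $g^{\pm1}$ have poles of order at most $c\cdot\mathrm{val}f(g^{-1}e)$.*

Indeed, $h\mapsto h^{-1}e$ is a finite map $H\to O$. So the entries of $h^{\pm1}$ become integral over $\mathbb C[V]$ after multiplication by a power of $f$.

(b) *For $x\in A$, the set $O\cap V^x$ is a single $(H^x)^0$-orbit. Elements of $A$ which are conjugate in $H$ are conjugate in $A$.*

For $v\in O\cap V^x$, the map $\mathrm{ad}\,v$ sends $\mathfrak h^x$ onto $V^x$. So all orbits in the irreducible variety $O\cap V^x$ are open, and there is only one. If $h^{-1}xh\in A$, then $he\in O\cap V^x$, whence $h\in H^xA$.

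**1.2.** We recall what is needed about the generalized Springer correspondence for a connected reductive group $\Gamma$. A cuspidal datum $\mathbf c=(M,\mathcal O,\mathcal C)$ consists of a Levi subgroup, a nilpotent $M$-orbit and an irreducible cuspidal local system on it. The irreducible equivariant local systems on nilpotent orbits, and hence their intersection complexes, are partitioned into series. The series are indexed by the conjugacy classes of cuspidal data.

Choose a parabolic $Q=MU$ and set
$$\Sigma_{\mathbf c}=\{(w,gQ)\in\mathrm{Lie}\,\Gamma\times\Gamma/Q;\ g^{-1}w\in\mathcal O+\mathfrak u\}.$$
The local system $\mathcal C$ defines one on $\Sigma_{\mathbf c}$, again denoted $\mathcal C$. Let $I_{\mathbf c}=pr_{1!}\mathcal C$. We use the following results; see [L1, §§6, 8] and [L2, 15.2, 23.1, 24.8].

(a) *Up to one common shift, $I_{\mathbf c}$ is a direct sum of the simple perverse sheaves in the series $\mathbf c$, and all of them occur.*

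(b) *The stalks of $I_{\mathbf c}$ live in degrees of a single parity. The local systems occurring in its cohomology sheaves belong to the series $\mathbf c$.*

(c) *Parabolic restriction to a Levi subgroup $\Gamma'$ sends an object of the series $\mathbf c$ to a direct sum of objects of series $\mathbf c'$ of $\Gamma'$, with each $\mathbf c'$ conjugate to $\mathbf c$ in $\Gamma$. Parabolic induction sends an object of the series $\mathbf c'$ of $\Gamma'$ to a direct sum of objects of the series $\mathbf c'$ of $\Gamma$.*

**1.3.** A *weight* is a pair $\lambda=(x,\sigma)$ with $x\in A$ and $\sigma\in\mathrm{Irr}\,A^x$, taken up to $A$-conjugacy.

The group $(G^x)^0$ is semisimple, since its centre lies in $A$. The centralizer of $e$ in it has component group $A\cap(G^x)^0$. Choose a constituent $\sigma^0$ of the restriction of $\sigma$ to this subgroup. Let $\mathbf c=(M,\mathcal O,\mathcal C)$ index the series of $(e,\sigma^0)$ for $(G^x)^0$. The *support* of $\lambda$ is the $G$-conjugacy class of
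$$(M,\mathcal O,\mathcal C,xZ_M^0).$$
It does not depend on the choices, since the possible $\sigma^0$ are conjugate under $A^x$.

The *rank* of $\lambda$ is $\dim Z_M^0$, the rank of the relative Weyl group of $\mathbf c$. We call $\lambda$ *cuspidal* if its rank is zero. For $G$ connected and simply connected, these are the usual cuspidal support and the usual cuspidality of the local system $\sigma$ on the class of $x\exp(e)$.

**1.4.** By 1.1(b), $\sigma$ defines an $H^x$-equivariant local system on $O\cap V^x$. Let $IC_\lambda$ be its intersection complex on $V^x$, placed in degree $0$ on the open orbit.

Let $\mathbb C^*$ act on $\Sigma_{\mathbf c}$ by $(w,gQ)\mapsto(t^{-2}\iota(t)w,\iota(t)gQ)$. The fixed point set maps to $V^x$. Let $J_{\mathbf c}$ be the direct image with compact support of $\mathcal C$ under this map. By [L3], it is a direct sum of shifts of simple $(H^x)^0$-equivariant perverse sheaves.

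(a) *As an $(H^x)^0$-equivariant complex, $IC_\lambda$ is a direct summand of a sum of shifts of complexes $J_{\mathbf c}$, with $\mathbf c$ as in 1.3.*

Indeed, passing to $\mathbb C^*$-fixed points preserves equivariant Euler characteristics. So $(J_{\mathbf c})_e$ and $(I_{\mathbf c})_e$ define the same virtual representation of $A\cap(G^x)^0$. By 1.2(a),(b), $\sigma^0$ has nonzero multiplicity in it. The orbit of $e$ is open in $V^x$, so a shift of the intersection complex of $\sigma^0$ is a summand of $J_{\mathbf c}$. This proves (a).

## 2. Nichols algebras

**2.1.** A Yetter–Drinfeld module over $A$ is a representation $U=\bigoplus_{y\in A}U_y$ such that $aU_y=U_{aya^{-1}}$. The braiding is $u\otimes u'\mapsto yu'\otimes u$ for $u\in U_y$. The simple objects are the modules $W_\lambda=\mathrm{Ind}_{A^x}^A\sigma$, with $\sigma$ in degree $x$. Thus the weights form a basis of the Grothendieck ring $\mathcal R$, which is commutative.

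A *pair* on a curve consists of an $H$-torsor $E$ and a section $s$ of the associated vector bundle $V_E$. A *marking* at a point is a frame of $E$ there in which $s$ equals $e$. Where $f(s)\ne0$, the markings form an $A$-torsor, and this torsor determines the pair.

Let $X$ be the set of isomorphism classes of analytic pairs on a disc, marked at a fixed point other than the centre, such that the divisor of $f(s)$ is the centre with multiplicity one. We shall see in 3.3 that $X$ is finite. The group $A$ acts on $X$ by changing the marking, and monodromy is an equivariant map $X\to A$. Hence the permutation module $R=\mathbb C[X]$ is a Yetter–Drinfeld module.

We regard $R$ as odd, so that its braiding with itself is multiplied by $-1$. Formally, this means working over $A\times\{\pm1\}$. Let $\mathfrak B=\mathfrak B(R)$ be the Nichols algebra. It is not assumed to be finite dimensional.

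**2.2.** The Verma module $M(\lambda)=\mathfrak B\otimes W_\lambda$ is a Yetter–Drinfeld module over the bosonization of $\mathfrak B$. It is graded, with $W_\lambda$ in degree $0$, and has a unique simple graded quotient $L(\lambda)$. We take $W_\lambda$ to be even; the other parity gives the same graded character $\mathrm{ch}\,L(\lambda)\in\mathcal R[[t]]$.

By [AHS, §3], $L(\lambda)$ is the subspace $(\mathrm{ad}\,\mathfrak B)(W_\lambda)$ of $\mathfrak B(R\oplus W_\lambda)$. Moreover, multiplication identifies $L(\lambda)\otimes\mathfrak B$ with the part $N$ of $\mathfrak B(R\oplus W_\lambda)$ which has degree one in $W_\lambda$.

Let $\mathbb A_d$ be the space of monic polynomials of degree $d$ in a variable $\tau$. We call $\tau^d$ its origin. Let $\mathbb A_d^\circ$ be the set of polynomials with distinct nonzero roots.

For a Yetter–Drinfeld module $W$, the braiding without signs defines a local system on $\mathbb A_d^\circ$ with fibre $R^{\otimes d}\otimes W$. Here a copy of $R$ is attached to each root and $W$ is attached to $0$. Let $\mathcal P_d(W)$ be its perverse intersection complex on $\mathbb A_d$.

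**Proposition 2.3.** *There is an isomorphism of Yetter–Drinfeld modules*
$$\mathcal H^{-i}(\mathcal P_d(W_\lambda))_{\tau^d}\cong\mathrm{Tor}_i^{\mathfrak B}(\mathbb C,L(\lambda))_d .$$

We use the theorem of Kapranov and Schechtman [KS, §3.3], which is as follows. Let $U$ be a Yetter–Drinfeld module. Let the braid group act on $U^{\otimes k}$ by the negative of the braiding, and form the perverse intersection complex on $\mathrm{Sym}^k\mathbb C$. Then its stalk at the origin in degree $-i$ is $\mathrm{Tor}_i^{\mathfrak B(U)}(\mathbb C,\mathbb C)_k$.

Take $U=R\oplus W_\lambda$ and $k=d+1$, and keep the part of degree one in $W_\lambda$. On the geometric side we obtain the direct image of $\mathbb C[1]\boxtimes\mathcal P_d(W_\lambda)$ under the finite map
$$\mathbb C\times\mathbb A_d\to\mathrm{Sym}^{d+1}\mathbb C,\qquad(a,p)\mapsto(\tau-a)p(\tau-a).$$
On the algebraic side, the corresponding part of the bar complex computes $(\mathbb C\otimes^L_{\mathfrak B}N\otimes^L_{\mathfrak B}\mathbb C)[1]$. Now $N$ is free on the right, and $N\otimes_{\mathfrak B}\mathbb C=L(\lambda)$ as a left module. The proposition follows.

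## 3. The spaces $Y_d$

**3.1.** Fix a weight $\lambda=(x,\sigma)$. Let $m=|A|$. Let $\mu_m$ act on $\mathbb P^1$ by scaling the coordinate $z$, and put $\tau=z^m$. Let $\zeta=e^{\pm2\pi i/m}$. We choose the sign so that the element $y$ below is the monodromy along a large circle in the $\tau$-line, with the orientation used in §2.

Consider $\mu_m$-equivariant pairs $(E,s)$ on $\mathbb P^1$ with a marking at $\infty$, such that $\zeta$ acts on the fibre $E_0$ through a conjugate of $x$. The last condition is open and closed. At $\infty$, $\zeta$ acts on the marking through an element $y\in A$.

The divisor of $f(s)$ is invariant and avoids $\infty$. Since $\chi(x)=1$, it has an equation $p(z^m)$ with $p$ monic. Let $Y_d$ be the moduli stack of these objects with $\deg p=d$. It is an $A$-torsor over an open substack of the stack of maps $[\mathbb P^1/\mu_m]\to[V/H]$, so it is algebraic and locally of finite type. We have maps
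$$\pi:Y_d\to\mathbb A_d,\qquad ev:Y_d\to[V^x/H^x],$$
given by $p$ and by $s(0)$ respectively.

**Proposition 3.2.**

(a) *$Y_d$ is a smooth algebraic space of pure dimension $d$, and $ev$ is smooth.*

(b) *$\pi$ is étale over $\mathbb A_d^\circ$.*

(c) *$\pi$ is proper.*

We prove (a). An automorphism which preserves the marking is trivial on the torsor of markings, hence trivial everywhere. Deformations are controlled by the invariant cohomology of the complex $\mathfrak h_E\to V_E$, placed in degrees $-1,0$. This map is generically bijective. So the complex is quasi-isomorphic to its cokernel $\mathcal Q$, a torsion sheaf.

Thus $H^1(\mathcal Q)=0$, and the same holds after twisting by the ideal sheaf of $0$. These vanishings give the smoothness of $Y_d$ and of $ev$.

It follows that the open set where $p(0)\ne0$ is dense. There the tangent space $H^0(\mathcal Q)^{\mu_m}$ has dimension $d$, because $\mathcal Q$ has length $md$ and $\mu_m$ acts freely on its support.

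We prove (b). At a simple zero of $f(s)$ the sheaf $\mathcal Q$ has length one, and $df$ is nonzero on it. Hence the differential of $\pi$ is bijective.

We prove (c). Pull $E$ back to the smooth completion of its torsor of markings. There it is generically trivial. By 1.1(a), the vector bundle defined by our faithful representation lies between $\mathcal O(-cD)^k$ and $\mathcal O(cD)^k$, where $D$ is the inverse image of the divisor of $f(s)$. So its splitting type on $\mathbb P^1$ is bounded in terms of $d$, and $Y_d$ is of finite type.

It remains to check the valuative criterion. Let $\mathfrak o$ be a discrete valuation ring over $\mathbb C$ and let $p\in\mathbb A_d(\mathfrak o)$. Suppose that a lift of $p$ is given over the fraction field.

After a finite extension of $\mathfrak o$, the torsor of markings extends over the generic point of the closed fibre of $\mathbb P^1_{\mathfrak o}$, by Abhyankar's lemma. By purity it then extends to the complement of $\{p(z^m)=0\}$.

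The pair is now defined outside finitely many closed points of a regular surface. The torsor $E$ extends across them because $H$ is reductive [CS, 6.13], and $s$ extends by normality. Each of these extensions is unique, so the equivariant structure extends as well. So does the marking. This proves (c).

**3.3.** Choose disjoint discs in the $\tau$-line around $0$ and around the nonzero roots of $p$. Join them by disjoint paths to a base point near $\infty$.

Outside the discs, a point of $Y_d$ is just a marked $A$-torsor. Such a torsor is specified freely by its monodromies around the discs. Its pullback to the $z$-line extends over $\infty$, since $m=|A|$. By gluing and GAGA we obtain:

(a) *A point of $Y_d$ whose divisor lies in the discs amounts to a marked pair on each disc, these being chosen independently. The pair on the disc around $0$ has the orbifold structure of type $x$. The element $y$ is the product of the monodromies. A change of paths acts by the braiding.*

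Taking $x=1$ and $d=1$, we see that $X$ is a fibre of a finite map. Hence it is finite.

Set
$$K_d(\lambda)=\pi_*ev^*IC_\lambda[d].$$
The decomposition according to $y$ and the action of $A$ on markings make this a complex with values in Yetter–Drinfeld modules.

If $p(0)\ne0$, the marked pairs on the disc around $0$ form the set $A/A^x$, by 1.1(b). With their coefficients $\sigma$ they contribute $W_\lambda$. By (a), $K_d(\lambda)$ therefore agrees with $\mathcal P_d(W_\lambda)$ on $\mathbb A_d^\circ$.

By 3.2, $ev^*IC_\lambda[d]$ is the intersection complex of a local system with finite monodromy, and $\pi$ is proper. The decomposition theorem shows that $\mathcal P_d(W_\lambda)$ is a direct summand of $K_d(\lambda)$. Write $F_d=\pi^{-1}(\tau^d)$. From 2.3 we deduce:

(b) *$\mathrm{Tor}_i^{\mathfrak B}(\mathbb C,L(\lambda))_d$ is a direct summand of the Yetter–Drinfeld module $H^{d-i}(F_d,ev^*IC_\lambda)$.*

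## 4. The central fibre

**4.1.** Fix $y\in A$ and let $F_{d,y}$ be the corresponding part of $F_d$. Let $\nu$ be a cocharacter of $H^y$ such that
$$\langle\chi,\nu\rangle=md,\qquad x':=y\nu(\zeta)\ \text{ is conjugate to $x$ in $H$}.$$
Subscripts such as $\ge0$ refer to the weights of $\nu$. Note that $V^y_0=V^{x'}_0$.

By equivariance we may regard $IC_\lambda$ as a complex on $V^{x'}$. Restrict it to $V^{x'}_{\le0}$ and take the direct image with compact support to $V^{x'}_0$. Call the result $\mathrm{res}_\nu IC_\lambda$.

Let $P$ be the parabolic subgroup of $(H^y)^0$ with Lie algebra $\mathfrak h^y_{\ge0}$. Consider the projective variety
$$\mathcal X(y,\nu)=\{hP\in(H^y)^0/P;\ h^{-1}e\in V^y_{\ge0}\}.$$
Taking the weight zero component of $h^{-1}e$ defines a map from $\mathcal X(y,\nu)$ to the quotient stack of $V^y_0$ by the Levi subgroup of $P$. This map is smooth, since the orbit of $e$ is open. Pulling back along it, we set
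$$T^i(y,\nu)=H^i(\mathcal X(y,\nu),\mathrm{res}_\nu IC_\lambda).$$
In the language of [L3], this is the stalk at $e$ of the induction to $V^y$ of the restriction of $IC_\lambda$. It is a representation of $A\cap(G^y)^0=A\cap(H^y)^0$.

For $\nu$ in a fixed maximal torus, $T^*(y,\nu)$ depends only on $\nu(\zeta)$ and on the signs of the weights of $\nu$. So only finitely many different spaces $T^*(y,\nu)$ occur.

Let $\mathcal N(d,y)$ be the set of $(H^y)^0$-conjugacy classes of $\nu$ as above with $\mathcal X(y,\nu)\ne\emptyset$. Applying 1.1(a) to $g=h\nu(z)^{-1}$ gives:

(a) *If $\nu\in\mathcal N(d,y)$, the weights of $\nu$ in the faithful representation of $H$ have absolute value at most $cmd$.*

Finally, let $\mathfrak h[k]$ and $V[k]$ be the $\zeta^k$-eigenspaces of $y$, and set
$$b(y,\nu)=\sum_{k\ge1}\bigl(\dim\mathfrak h[k]_{<-k}-\dim V[k]_{\le-k}\bigr).$$

**Proposition 4.2.** *$F_{d,y}$ has a filtration by closed subsets whose successive differences $F(y,\nu)$ are indexed by $\mathcal N(d,y)$. The filtration is stable under $A\cap(G^y)^0$, and equivariantly*
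$$H_c^{i+2b(y,\nu)}(F(y,\nu),ev^*IC_\lambda)\cong T^i(y,\nu).$$

For a point of $F_{d,y}$, the marking trivializes the pair on $\mathbb P^1-\{0\}$. Let $\vartheta$ be the substitution $z\mapsto\zeta^{-1}z$ followed by the action of $y$. Then $F_{d,y}$ is the set of $\vartheta$-fixed cosets $gH[[z]]$ in $\mathrm{Gr}=H((z))/H[[z]]$ which satisfy three conditions:

(i) $g^{-1}e\in V[[z]]$;

(ii) $\mathrm{val}f(g^{-1}e)=md$;

(iii) the value of $g(z)^{-1}yg(\zeta^{-1}z)$ at $z=0$ is conjugate to $x$.

The map $ev$ is the value of $g^{-1}e$ at $z=0$.

Let $H_1$ be the kernel of $H[[z]]\to H$. Each $H[[z]]$-orbit in $\mathrm{Gr}$ retracts onto its set of points of the form $\nu(z)^{-1}H[[z]]$, and the fibres are $H_1$-orbits. The cocharacters which define a given such point form a torsor under a unipotent group.

A finite group has trivial first cohomology with values in a complex pro-unipotent group. Hence a $\vartheta$-fixed point of this form comes from a cocharacter of $H^y$, unique up to the unipotent radical of $P$. For the same reason, the $\vartheta$-fixed points above it form one $H_1^\vartheta$-orbit.

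Thus the $\vartheta$-fixed part of an $H[[z]]$-orbit is a disjoint union of open and closed pieces
$$(H^y)^0H_1^\vartheta\,\nu(z)^{-1}H[[z]]/H[[z]].$$
On such a piece, (ii) and (iii) are exactly the conditions imposed on $\nu$ in 4.1. Let $F(y,\nu)$ be the subset defined by (i). Ordering the $H[[z]]$-orbits by dimension gives the filtration.

Since the orbit map is étale, $k\mapsto k^{-1}e'$ is a bijection $H_1^\vartheta\to e'+(zV[[z]])^\vartheta$ for every $e'\in O\cap V^y$. Put
$$\Lambda=(V[[z]]\cap\nu(z)^{-1}V[[z]])^\vartheta,\qquad K_\nu=H_1^\vartheta\cap\nu(z)^{-1}H[[z]]\nu(z).$$
Writing $g=hk\nu(z)^{-1}$ and $v=k^{-1}h^{-1}e$, we obtain
$$F(y,\nu)=\{(h,v)\in(H^y)^0\times\Lambda;\ v(0)=h^{-1}e\}/(P\ltimes K_\nu).$$
The action is free, and everything may be reduced modulo a high power of $z$.

For $v\in\Lambda$, let $v^-$ be the sum over $k\ge1$ of the weight $-k$ components of the coefficients of $z^k$. The linear map
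$$\Lambda\to V^y_{\ge0}\times V^{x'}_{<0},\qquad v\mapsto(v(0),v^-)$$
is surjective, and $ev$ is given by $v(0)_0+v^-$. Integration over $v^-$ therefore produces $\mathrm{res}_\nu IC_\lambda$.

The kernel of this linear map and the unipotent group $K_\nu$ contribute only a shift, by twice the difference of their dimensions. In degree $k\ge1$ in $z$ these dimensions are $\dim V[k]_{>-k}$ and $\dim\mathfrak h[k]_{\ge-k}$. Since $\mathrm{ad}\,e$ gives $\dim V[k]=\dim\mathfrak h[k]$, the total difference is $b(y,\nu)$. The proposition is proved.

## 5. A linkage theorem

**Theorem 5.1.** *Let $G$ and $e$ be as in 1.1, and let $\lambda$ be a weight of rank $r$.*

(a) *Every weight occurring in $\mathrm{Tor}_*^{\mathfrak B}(\mathbb C,L(\lambda))$ has the same support as $\lambda$.*

(b) *If a shift of $L(\mu)$ is a composition factor of $M(\lambda)$, then $\mu$ and $\lambda$ have the same support.*

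(c) *$\sum_{j\le d}\dim\mathrm{Tor}_*^{\mathfrak B}(\mathbb C,L(\lambda))_j=O(d^r)$ as $d\to\infty$.*

(d) *If $\lambda$ is cuspidal, then $M(\lambda)$ is simple.*

The proof is given in 5.3. It uses the following lemma, in which $\Gamma_1=(G^{x'})^0$ and $\Gamma_2=(G^y)^0$. These two groups have the common Levi subgroup $\Gamma_0=Z_{\Gamma_1}(\nu)=Z_{\Gamma_2}(\nu)$.

**Lemma 5.2.** *Let $\rho$ be an irreducible representation of $A\cap\Gamma_2$ which occurs in $T^*(y,\nu)$. Then there is a cuspidal datum $\mathbf c'=(M',\mathcal O',\mathcal C')$ of $\Gamma_0$ such that $(e,\rho)$ lies in the series $\mathbf c'$ of $\Gamma_2$, and such that $(M',\mathcal O',\mathcal C',x'Z_{M'}^0)$ represents the support of $\lambda$.*

By 1.4(a) we may replace $IC_\lambda$ by $J_{\mathbf c}$. Here $\mathbf c$ is a cuspidal datum as in 1.3, transported to $\Gamma_1$ by an element of $H$.

Let $P_+\subset\Gamma_2$ and $P_-\subset\Gamma_1$ be the parabolics defined by the nonnegative and the nonpositive weights of $\nu$. Consider the triples $(g,w,\mathbf q)$, with $g\in\Gamma_2$ and $(w,\mathbf q)\in\Sigma_{\mathbf c}$, such that
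$$g^{-1}e\in\mathfrak p_+,\qquad w\in\mathfrak p_-,\qquad(g^{-1}e)_0=w_0.$$
Let $Z$ be their quotient by $P_+$, which acts on $(w,\mathbf q)$ through $\Gamma_0$.

Restrict $I_{\mathbf c}$ along $P_-$ and induce the result along $P_+$. By base change, the stalk at $e$ of the complex so obtained is $H_c^*(Z,\mathcal C)$, up to shift. By 1.2, every irreducible representation of $A\cap\Gamma_2$ in this space satisfies the conclusion of the lemma. It remains to show that $\rho$ occurs there.

The group $\mathbb C^*$ acts on $Z$ by
$$(g,w,\mathbf q)\mapsto(\iota(t)g\iota(t)^{-1},\ t^{-2}\iota(t)w,\ \iota(t)\mathbf q).$$
This action commutes with $A\cap\Gamma_2$. The local system $\mathcal C$ is equivariant for it, after passing to a finite cover of $\mathbb C^*$ if necessary.

The variety $(H^y)^0/P$ is a connected component of the fixed point set of $\iota$ in $\Gamma_2/P_+$. The fixed points of $Z$ above it are represented by the triples for which $g\in(H^y)^0$ and $(w,\mathbf q)$ is fixed. They form an open and closed subset of $Z^{\mathbb C^*}$, whose cohomology with compact support is
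$$H^*(\mathcal X(y,\nu),\mathrm{res}_\nu J_{\mathbf c}).$$
So $\rho$ occurs in $H^*_c(Z^{\mathbb C^*},\mathcal C)$. By the localization theorem it occurs in $H^*_{c,\mathbb C^*}(Z,\mathcal C)$. The latter space is the abutment of a spectral sequence which starts from $H^*(B\mathbb C^*)\otimes H_c^*(Z,\mathcal C)$. Hence $\rho$ occurs in $H_c^*(Z,\mathcal C)$. The lemma is proved.

**5.3.** We prove 5.1(a). Suppose that $\mu=(y,\sigma')$ occurs in degree $d$ of the Tor groups. Let $\rho$ be a constituent of the restriction of $\sigma'$ to $A\cap(G^y)^0$. By 3.3(b) and 4.2, $\rho$ occurs in $T^*(y,\nu)$ for some $\nu\in\mathcal N(d,y)$.

Take $\mathbf c'$ as in 5.2. Since $M'$ is a Levi subgroup of $\Gamma_0$, the cocharacter $\nu$ takes values in $Z_{M'}^0$. Therefore $x'Z_{M'}^0=yZ_{M'}^0$, and the two supports agree.

We prove (b). A minimal free resolution of $L(\lambda)$ gives
$$\mathrm{ch}\,L(\lambda)=\mathrm{ch}\,\mathfrak B\cdot\sum_i(-1)^i\,\mathrm{ch}\,\mathrm{Tor}_i^{\mathfrak B}(\mathbb C,L(\lambda)).\tag{e}$$
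By (a), this expresses $\mathrm{ch}\,L(\lambda)$ in terms of the $\mathrm{ch}\,M(\mu)$ with $\mu$ of the same support. The matrix of coefficients has entries in $\mathbb Z[[t]]$ and is the identity modulo $t$. Inverting it gives (b).

We prove (c). By the proof of (a), if $T^*(y,\nu)\ne0$ then $\nu$ is $G$-conjugate to a cocharacter of $Z_M^0$. These cocharacters form a lattice of rank $r$. A $G$-conjugacy class contains a bounded number of cocharacters of a given maximal torus of $H^y$. By 4.1(a), only $O(d^r)$ pairs $(y,\nu)$ contribute in degrees at most $d$. The spaces $T^*(y,\nu)$ have bounded dimension, so (c) follows.

We prove (d). If $r=0$, only $\nu=0$ contributes, so the Tor groups are concentrated in degree $d=0$. Hence $\mathrm{Tor}_1=0$, and $L(\lambda)$ is free over $\mathfrak B$. Thus $L(\lambda)=M(\lambda)$. The theorem is proved.

## 6. Symmetric groups

**6.1.** From now on $G$ is connected of type $G_2$, $F_4$ or $E_8$, and $e$ is of type $G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$. Then $A=S_n$ with $n=3,4,5$, and all the groups $G^y$ and $H^y$ are connected.

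The space $V$ consists of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of alternating forms in five variables. In each case $f$ is the discriminant of the associated algebra of rank $n$ [WY]. A simply branched cover of degree $n$ comes from a unique pair; see [Ch, §1]. Thus $X$ is the set of transpositions.

By definition, $\mathfrak B_n$ is the Nichols algebra of the ordinary Yetter–Drinfeld module $\mathbb C[X]\otimes\mathrm{sgn}$. To compare it with §2, let $|x|\in\{0,1\}$ be the parity of a permutation $x$. Given a Yetter–Drinfeld module $U$, give $U_x$ the parity $|x|$ and multiply the action on it by $\mathrm{sgn}^{|x|}$. The two signs cancel in the braiding, so this is a fully faithful braided tensor functor. It sends $\mathbb C[X]\otimes\mathrm{sgn}$ to $R$.

Hence $\mathfrak B=\mathfrak B_n$. The modules $M(x,\sigma)$ and $L(x,\sigma)$ are the Verma module and the simple module of $D_n$ whose highest weight, in the usual convention, is $(x,\sigma\otimes\mathrm{sgn}^{|x|})$.

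We use the following facts from [PV], [V1]. The $L(\lambda)$ are all the simple $D_n$-modules. The projective cover of $L(\mu)$ has a filtration by Verma modules, in which $M(\lambda)$ occurs $[M(\lambda):L(\mu)]$ times. A Verma module is simple if and only if it is projective.

**6.2.** By Lusztig's classification, $G$ has $4$, $7$, $13$ cuspidal pairs respectively, and all have unipotent part conjugate to $\exp(e)$; see [L2, §§20, 21] and [Sh]. Thus there are $4$, $7$, $13$ cuspidal weights.

Let $\mathcal L$ be the following list of weights, in which every $\sigma$ has dimension one. Rows which make no sense for a given $n$ are omitted.

| $x$ | $\sigma$ | number |
|---|---|---|
| $1$ | $\mathrm{sgn}$ | 1 |
| $(12)$ | restriction of $\mathrm{sgn}$ | 1 |
| $(12)(34)$ | equal to $-1$ on $(12)$ and on $(13)(24)$ | 1 |
| $(123)$ | nontrivial on $x$, and equal to $-1$ on $(45)$ if $n=5$ | 2 |
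| $(1234)$ | faithful | 2 |
| $(12345)$ | faithful | 4 |
| $(123)(45)$ | faithful | 2 |

This list also has $4$, $7$, $13$ members.

For $\lambda=(x,\sigma)$, let $\theta(\lambda)$ be the scalar by which $x$ acts in $\sigma$. The centre of $G^x$ acts by one character on a whole series, and $Z_M^0$ acts trivially on $\mathcal C$. So $\theta(\lambda)$ depends only on the support of $\lambda$.

Call $\lambda$ and $\mu$ *adjacent* if $\theta(\lambda)=\theta(\mu)$ and $W_\mu$ occurs in $R\otimes W_\lambda$. By Frobenius reciprocity, the second condition means that $\mu=(\xi x,\sigma')$ for a transposition $\xi$, where $\sigma$ and $\sigma'$ have a common constituent on $A^x\cap A^\xi$. In particular the relation is symmetric.

(a) *If $\lambda$ and $\mu$ are adjacent, then $M(\lambda)$ is not simple, and $L(\mu)$ is one of its composition factors.*

By 2.2, the kernel of $M(\lambda)\to L(\lambda)$ in degree one is the fixed space of the double braiding on $R\otimes W_\lambda$. The double braiding acts on the component of degree $y$ as $\theta(\lambda)^{-1}y$. So its fixed space is the sum of the constituents $W_\mu$ with $\theta(\mu)=\theta(\lambda)$. Degree one is the lowest degree of the kernel, so these are highest weights of composition factors. This proves (a).

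**Lemma 6.3.** *Every weight outside $\mathcal L$ is adjacent to some weight. Two weights outside $\mathcal L$ with the same value of $\theta$ are joined by a chain of adjacencies.*

Suppose first that $\theta=1$. All weights $(x,1)$ are joined to one another. This covers the elements $x$ of order $4$, $5$ or $6$, since their centralizers are generated by $x$.

The weights with $x=(12)$ and $x=(123)$ are compared on the subgroup $S_{n-3}$. For $n\le4$ this subgroup is trivial, so all these weights are joined. For $n=5$ there are three weights with $x=(12)$, indexed by $\mathrm{Irr}\,S_3$, and two with $x=(123)$, indexed by $\mathrm{Irr}\,S_2$. They are joined because the branching graph of $S_2\subset S_3$ is connected.

If $x=1$ and $\sigma\ne\mathrm{sgn}$, then $\sigma$ has a nonzero vector fixed by $(12)$. So $(1,\sigma)$ is adjacent to a weight with $x=(12)$.

If $x=(12)(34)$, then $\sigma$ is a linear character of the dihedral group $A^x$. If it is trivial on $(12)$, then $\xi=(12)$ joins it to $((34),1)$. If it is trivial on $(13)(24)$, take $\xi=(13)$. Then $A^x\cap A^\xi$ is generated by $(13)(24)$, so $\xi$ joins our weight to a $4$-cycle with the trivial character. The remaining linear character is in $\mathcal L$.

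Suppose next that $\theta=-1$. For $n=3$ the only such weight is in $\mathcal L$. For $n\ge4$ let $\lambda_0=((12)(34),\rho)$, where $\dim\rho=2$. The restriction of $\rho$ to $\langle(12),(34)\rangle$ is the sum of the two characters which are nontrivial on $(12)(34)$. Its restriction to any noncentral subgroup of order two is the regular representation.

Using $\xi=(12)$, we see that $\lambda_0$ is adjacent to every $((34),\sigma)$ with $\theta=-1$ in which $(12)$ has a nonzero fixed vector. This excludes only the member of $\mathcal L$. Using $\xi=(13)$, we see that $\lambda_0$ is adjacent to the weight with $\theta=-1$ and $x$ of order $4$. For $n=5$, the transposition $\xi=(15)$ does the same for $x$ of order $6$. There are no other weights with $\theta=-1$.

The remaining weights outside $\mathcal L$ occur only for $n=5$. They are $((123),\sigma)$ and $((123)(45),\sigma)$, where $\sigma$ is a character of order three of their common centralizer. For a given $\sigma$ these two weights are adjacent by $\xi=(45)$. The lemma is proved.

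**Theorem 6.4.** *Let $n=3,4,5$.*

(a) *The following are equivalent: $M(\lambda)$ is simple; $M(\lambda)$ is projective; $\lambda$ is cuspidal; $\lambda\in\mathcal L$.*

(b) *$L(\lambda)$ and $L(\mu)$ lie in the same block of $D_n$ if and only if $\lambda$ and $\mu$ have the same support.*

(c) *The blocks are as follows.*

| | $G$ | simple projective modules | sizes of the other blocks |
|---|---|---|---|
| $D_3$ | $G_2$ | 4 | 4 |
| $D_4$ | $F_4$ | 7 | 11, 3 |
| $D_5$ | $E_8$ | 13 | 17, 5, 2, 2 |

If $\lambda$ is cuspidal, then $M(\lambda)$ is simple by 5.1(d). If $M(\lambda)$ is simple, then $\lambda\in\mathcal L$ by 6.2(a) and 6.3. The set of cuspidal weights and the set $\mathcal L$ have the same number of elements. Together with 6.1 this proves (a).

By 5.1(b) and the reciprocity in 6.1, all composition factors of an indecomposable projective module have the same support. So the support is constant on each block.

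Conversely, a cuspidal weight is determined by its support. Two noncuspidal weights with the same support have the same $\theta$, so they are joined by adjacencies. They lie in one block by 6.2(a), since Verma modules are indecomposable. This proves (b).

We have shown that the blocks outside $\mathcal L$ are the fibres of $\theta$. Counting them gives (c): the sizes are listed in the order $\theta=1$, $\theta=-1$, and $\theta$ a primitive cube root of $1$. The theorem is proved.

For $n=3$ the simple Verma modules have dimensions $12,36,24,24$, in agreement with [PV].

## 7. Characters

**Lemma 7.1.** *For the unit weight $\mathbf 1=(1,1)$, the map $\pi$ is small. Hence $K_d(\mathbf 1)=\mathcal P_d(\mathbb C)$.*

For $n=3,4$ this is proved in [Ch]. For $n=5$ it is deduced there from a conjecture on an Igusa zeta function. We prove it for $n=5$. By 3.3(a), it is enough to show that $2\dim F_d<d-1$ for $d\ge2$.

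The set $F_d/A$ parametrizes the $H[[\tau]]$-orbits in
$$C_d=\{v\in V[[\tau]];\ \mathrm{val}f(v)=d\}.$$
Each orbit is a cylinder of codimension $d$, by Hensel's lemma and the definition of $f$. Thus $\dim F_d=d-\mathrm{codim}\,C_d$.

The $b$-function of $f$ was computed by Ozeki and Yano (see the tables in [Ki]), and its largest root is $-2/3$. Hence the log canonical threshold of $f$ is at least $2/3$ [Ko, 10.6]. By [Mu] this gives $\mathrm{codim}\,C_d\ge2d/3$, so $\dim F_d\le d/3$. This suffices unless $d=3$.

We must show that $F_3$ is finite. An element $v\in V$ defines five Pfaffian quadrics in $\mathbb P^3$. Let $B$ be the closed set of those $v$ for which their intersection is infinite. We claim that $\mathrm{codim}\,B\ge3$.

For a point $a\in\mathbb P^3$, consider the $v$ such that $v(a)$ has rank two and $v$ is not transversal at $a$ to the rank two locus. They form an irreducible set of codimension $4$. Let $a$ vary in a plane $\Pi$, and let $B_\Pi$ be the closure of the union of these sets. It is irreducible, of codimension at least $2$.

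An infinite intersection meets $\Pi$. So $B$ lies in the union of $B_\Pi$ and the set of $v$ which vanish at some point of $\Pi$; the latter has codimension at least $8$. A general zero of $f$ defines a finite scheme with a double point, and we may choose $\Pi$ through that point. Then $B_\Pi\not\subset B$, which proves the claim.

Consequently the arcs in $C_3$ with $v(0)\in B$ contribute a set of dimension at most $0$ to $F_3$. On the other hand, $[(V-B)/H]$ is the stack of Gorenstein algebras of rank five [LVW]. So the remaining orbits correspond to such algebras over $\mathbb C[[\tau]]$ with discriminant of valuation $3$.

An algebra of this kind has colength at most one in its normalization. It is therefore normal, or is obtained from a normal algebra by creating one node or one cusp. There are finitely many possibilities. The lemma is proved.

**7.2.** For a representation $T$ of $A^y$, let $[y,T]\in\mathcal R$ be the class of the corresponding Yetter–Drinfeld module. Define two elements of $\mathcal R[q,q^{-1}][[t]]$:
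$$P_\lambda=\sum_{d,i}[\mathrm{Tor}_i^{\mathfrak B}(\mathbb C,L(\lambda))_d]\,q^it^d,$$
$$N_\lambda=\sum_{d,i}\ \sum_y\ \sum_{\nu\in\mathcal N(d,y)}[y,T^i(y,\nu)]\,q^{d-i-2b(y,\nu)}t^d.$$
Here $y$ runs over representatives of the conjugacy classes of $A$, and $\mathcal N$, $T$ are formed for $\lambda$ as in 4.1.

Expanding in the basis of weights, we obtain square matrices $P=\sum P^{(d)}t^d$ and $N=\sum N^{(d)}t^d$. Their size is $8$, $21$ or $39$.

**Theorem 7.3.** *There is a unique factorization $N=U\cdot P'$ into matrices over $\mathbb Z[q,q^{-1}][[t]]$ such that $U$ is invariant under $q\mapsto q^{-1}$ and $P'-1$ has entries in $tq\,\mathbb Z[q][[t]]$. In this factorization $P'=P$. Moreover $P_{\mathbf 1}=N_{\mathbf 1}$, and*
$$\mathrm{ch}\,L(\lambda)=(P_\lambda/N_{\mathbf 1})|_{q=-1}.$$

We first interpret $N_\lambda$. The complex $\mathrm{res}_\nu IC_\lambda$ is pure of weight zero by Braden's theorem [Br]. We pull it back by a smooth map to a projective variety, so $T^i(y,\nu)$ is pure of weight $i$.

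The shift in 4.2 comes from affine spaces and carries the corresponding Tate twist. Hence $H_c^j(F(y,\nu),ev^*IC_\lambda)$ is pure of weight $j$, and the connecting maps of the filtration vanish. Therefore
$$N_\lambda=\sum_{d,i}[\mathcal H^{-i}(K_d(\lambda))_{\tau^d}]\,q^it^d.\tag{a}$$

Let $U_j$ be the sum of the summands of $K_j(\lambda)$ which are supported at the origin. It is a graded Yetter–Drinfeld module. Let $\kappa_j:\mathbb A_{d-j}\to\mathbb A_d$ be multiplication by $\tau^j$. We show:
$$K_d(\lambda)\cong\bigoplus_{j=0}^d\kappa_{j*}\mathcal P_{d-j}(U_j).\tag{b}$$

Consider a point $p=\tau^j\prod_k(\tau-a_k)^{d_k}$, where the $a_k$ are distinct and nonzero. By 3.3(a), near $p$ the complex $K_d(\lambda)$ is the external product of $K_j(\lambda)$ and the $K_{d_k}(\mathbf 1)$, each taken near its origin. By 7.1 the latter factors are intersection complexes with full support.

Now take $p$ general in the support of a simple summand of $K_d(\lambda)$. The product description forces all $d_k=1$. Also $j$ is constant near $p$ on that support, so the support is $\kappa_j(\mathbb A_{d-j})$. By 3.3(a) again, the summands with this support restrict on $\kappa_j(\mathbb A_{d-j}^\circ)$ to the graded local system $R^{\otimes(d-j)}\otimes U_j$ of 2.2. This proves (b).

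Taking stalks in (b), and using (a) and 2.3, we obtain $N=UP$. Here the row of $U$ indexed by $\lambda$ records the modules $U_j$.

Verdier duality and complex conjugation of coefficients both send $K_j(x,\sigma)$ to $K_j(x,\sigma^*)$. Their composite therefore identifies the parts of $U_j$ in degrees $i$ and $-i$. So $U$ is invariant under $q\mapsto q^{-1}$. The condition on $P$ holds because $L(\lambda)$ is generated by $W_\lambda$ in degree zero.

For uniqueness, note that $U^{(0)}=P^{(0)}=1$, and that for $d>0$
$$U^{(d)}+P^{(d)}=N^{(d)}-\sum_{0<j<d}U^{(j)}P^{(d-j)}.\tag{c}$$
The right side is known by induction. Its terms of degree at most zero in $q$ belong to $U^{(d)}$, and they determine $U^{(d)}$ by symmetry. Then $P^{(d)}$ is determined too.

Finally, $P_{\mathbf 1}=N_{\mathbf 1}$ by 7.1. The character formula follows from 5.3(e), applied to $\lambda$ and to $L(\mathbf 1)=\mathbb C$. The theorem is proved.

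The top degree of $\mathfrak B_n$ is $4$, $12$, $40$ for $n=3,4,5$ [GHV]. So that many steps of (c) determine all the simple characters.

## References

[AHS] N. Andruskiewitsch, I. Heckenberger and H.-J. Schneider, *The Nichols algebra of a semisimple Yetter–Drinfeld module*, Amer. J. Math. 132 (2010).

[BFS] R. Bezrukavnikov, M. Finkelberg and V. Schechtman, *Factorizable sheaves and quantum groups*, Lecture Notes in Math. 1691, Springer, 1998.

[Br] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).

[Ch] K. Chang, *Hurwitz spaces, Nichols algebras, and Igusa zeta functions*, arXiv:2306.10446.

[CS] J.-L. Colliot-Thélène and J.-J. Sansuc, *Fibrés quadratiques et composantes connexes réelles*, Math. Ann. 244 (1979).

[FG] J. D. Ferreira and A. García Iglesias, *On the structure of simple and Verma modules for the tetrahedron small quantum group*, arXiv:2612.00259.

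[FK] S. Fomin and A. N. Kirillov, *Quadratic algebras, Dunkl elements, and Schubert calculus*, Progr. Math. 172, Birkhäuser, 1999.

[GHV] M. Graña, I. Heckenberger and L. Vendramin, *Nichols algebras of group type with many quadratic relations*, Adv. Math. 227 (2011).

[GKM] M. Goresky, R. Kottwitz and R. MacPherson, *Purity of equivalued affine Springer fibers*, Represent. Theory 10 (2006).

[Ki] T. Kimura, *Introduction to prehomogeneous vector spaces*, Amer. Math. Soc., 2003.

[Ko] J. Kollár, *Singularities of pairs*, Proc. Sympos. Pure Math. 62, Part 1 (1997).

[KS] M. Kapranov and V. Schechtman, *Shuffle algebras and perverse sheaves*, arXiv:1904.09325.

[L1] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984).

[L2] G. Lusztig, *Character sheaves, I–V*, Adv. Math. 56, 57 (1985), 59, 61 (1986).

[L3] G. Lusztig, *Study of perverse sheaves arising from graded Lie algebras*, Adv. Math. 112 (1995).

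[L4] G. Lusztig, *Character sheaves on disconnected groups, II*, Represent. Theory 8 (2004).

[LVW] A. Landesman, R. Vakil and M. M. Wood, *Low degree Hurwitz stacks in the Grothendieck ring*, Compos. Math. 160 (2024).

[Mu] M. Mustață, *Singularities of pairs via jet schemes*, J. Amer. Math. Soc. 15 (2002).

[PV] B. Pogorelsky and C. Vay, *Verma and simple modules for quantum groups at non-abelian groups*, arXiv:1409.0438.

[Sh] T. Shoji, *Character sheaves and almost characters of reductive groups, I, II*, Adv. Math. 111 (1995).

[V1] C. Vay, *On projective modules over finite quantum groups*, arXiv:1612.09220.

[V2] C. Vay, *Linkage principle for small quantum groups*, arXiv:2310.00103.

[Ve] L. Vendramin, *Nichols algebras associated to the transpositions of the symmetric group are twist-equivalent*, Proc. Amer. Math. Soc. 140 (2012).

[WY] D. J. Wright and A. Yukie, *Prehomogeneous vector spaces and field extensions*, Invent. Math. 110 (1992).
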